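\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\af}{\mathfrak a}
\newcommand{\kf}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\uf}{\mathfrak u}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Mm}{\mathsf M}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
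\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title{The Alekseevskii Problem for Generalized Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that every connected homogeneous expanding generalized Ricci soliton is diffeomorphic to Euclidean space, and is isometric, together with its three-form, to an algebraic soliton on a solvable Lie group. This extends the solution of the Alekseevskii conjecture to arbitrary torsion. We also prove the local version, without completeness, and deduce that homogeneous static pluriclosed metrics with negative constant are K\"ahler--Einstein.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
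In the generalized geometry of Hitchin and Gualtieri \cite{Hi2003,Gu2011}, a Riemannian metric $g$ comes with a closed three-form $H$, which is the torsion of a metric connection. The natural evolution of such a pair is the generalized Ricci flow
\begin{equation}\label{eq:flow}
\frac{\partial g}{\partial t}=-2\Ric+\tfrac12H^2,\qquad
\frac{\partial H}{\partial t}=-d\delta H.
\end{equation}
Here $H^2(Y,Z)=\sum_{i,j}H(Y,e_i,e_j)H(Z,e_i,e_j)$, and $\delta$ is the codifferential. Up to gauge, this system contains the pluriclosed flow of Streets and Tian \cite{StTi2010,StTi2013}. A general reference is \cite{GaSt2021}.

Following Fusi, Lafuente and Stanfield \cite{FuLaSt2024}, we call $(M,g,H)$ a \emph{generalized Ricci soliton} with constant $\lambda$ if some vector field $X$ satisfies
\begin{equation}\label{eq:soliton}
\Ric-\tfrac14H^2=\lambda g+\tfrac12\Lie_Xg,\qquad
d\delta H=2\lambda H+\Lie_XH.
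\end{equation}
These equations describe solutions of \eqref{eq:flow} that move by diffeomorphisms and by a common rescaling of $g$ and $H$. The soliton is \emph{expanding} if $\lambda<0$. It is \emph{homogeneous} if the isometries preserving $H$ act transitively, and \emph{locally homogeneous} if the germs of Killing fields preserving $H$ span every tangent space. A left-invariant pair on a Lie group is an \emph{algebraic} soliton if
\begin{equation}\label{eq:algebraic}
\Ric-\tfrac14H^2=\lambda I+D,\qquad d\delta H=2\lambda H-\rho(D)H
\end{equation}
for a symmetric derivation $D$, where $\rho$ is the natural action on forms. On a nilpotent group one speaks of a \emph{generalized nilsoliton}.

For $H=0$ the homogeneous expanding case is well understood. The Alekseevskii conjecture \cite[7.57]{Be1987} states that a homogeneous Einstein manifold of negative scalar curvature is diffeomorphic to $\R^n$. It was proved by B\"ohm and Lafuente \cite{BoLa2023}, and such a manifold is a solvmanifold by \cite{BoLa2022}. The same conclusion for expanding Ricci solitons follows from the work of Lafuente and Lauret \cite{LaLa2014}, He, Petersen and Wylie \cite{HePeWy2015}, and Jablonski \cite{Ja2014,Ja2015a,Ja2015b}. The solvable case is described by Heber \cite{He1998} and Lauret \cite{La2010,La2011}.

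With torsion, expanding solitons occur as limits of rescaled invariant flows on nilpotent groups, and more generally on groups with nonnegative Killing form \cite{FuLaSt2024,FuLaSt2026}. Examples and classifications on solvable groups are given in \cite{FuLaSt2024,Mu2026,CoDwJe2026}. Semi-algebraic expanding solitons on compact semisimple groups are excluded by \cite[Theorem~7.9]{FuLaSt2026}. After the partial results in \cite{ChChZh2026a,ChChZh2026b}, Chen, Chen and Zhu \cite{ChChZh2026c} proved that an expanding algebraic soliton on any Lie group has harmonic torsion, and that the orthogonal complement of the nilradical is a reductive subalgebra. On solvable groups they described all such solitons as extensions of generalized nilsolitons.

These results leave open the counterpart of the Alekseevskii conjecture: must a homogeneous expanding generalized Ricci soliton be a solvmanifold diffeomorphic to $\R^n$? The sign of $H^2$ works against this. On the round three-sphere, a large multiple of the volume form is harmonic and satisfies $\Ric-\frac14H^2=\lambda g$ with $\lambda<0$. Any proof must therefore use both equations in \eqref{eq:soliton}. Our first result answers the question in every dimension.

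\begin{maintheorem}\label{thm:main}
Let $(M^n,g,H)$ be a connected expanding generalized Ricci soliton.
\begin{enumerate}
\item If it is homogeneous, then $M$ is diffeomorphic to $\R^n$. Moreover, there is an isometry onto a simply connected solvable Lie group which carries $(g,H)$ to an algebraic soliton.
\item If it is locally homogeneous, not necessarily complete, then every point has a neighbourhood which is isometric, together with its three-form, to an open subset of such a group.
\end{enumerate}
\end{maintheorem}

By \cite[Theorem~5.3 and Proposition~5.9]{ChChZh2026c}, every expanding algebraic soliton on a simply connected solvable group is isometric to an extension of a generalized nilsoliton by commuting symmetric derivations that annihilate its three-form. Theorem~\ref{thm:main} thus reduces the classification of all homogeneous expanding solitons to the nilpotent case.

Theorem~\ref{thm:main} comes from a description of the transitive symmetry algebras. Fix $o\in M$. We call a Lie algebra $\g$ of germs at $o$ of Killing fields \emph{admissible} if it preserves $H$, spans $T_oM$ and satisfies $[X,\g]\subset\g$. The full symmetry algebra of a locally homogeneous soliton is admissible by Lemma~\ref{lem:admissible}.

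\begin{maintheorem}\label{thm:structure}
Let $\g$ be admissible for an expanding generalized Ricci soliton, with isotropy subalgebra $\kf$ and nilradical $\n$. Then $\g=\uf\ltimes\n$ for a reductive subalgebra $\uf\supset\kf$ such that $\uf/\kf$ is orthogonal to $\n$, and the following hold.
\begin{enumerate}
\item The form $H$ is harmonic, and $\iota_YH=0$ at $o$ for all $Y\in\uf$. The data induced on $\n$ form a generalized nilsoliton with constant $\lambda$ and harmonic three-form.
\item If $\z$ is the center of $\uf$, then $\kf=\kf_\lf\oplus(\kf\cap\z)$, where $\kf_\lf$ is the fixed algebra of a Cartan involution of $\lf=[\uf,\uf]$.
\item There is a solvable subalgebra $\s$ with $\g=\kf\oplus\s$, and the data induced on $\s$ form an algebraic soliton.
\end{enumerate}
\end{maintheorem}

It follows that a Lie group with a left-invariant expanding soliton is solvable (Corollary~\ref{cor:groups}). In particular, the reductive complement found in \cite[Corollary~4.3]{ChChZh2026c} is always abelian. In Hermitian geometry, homogeneous expanding pluriclosed solitons are solvmanifolds, and the static ones are K\"ahler--Einstein (Corollary~\ref{cor:pluriclosed}).

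We now explain the method and its sources. The central idea is due to \cite{ChChZh2026c}. One encodes the bracket and the torsion in a single bracket on a space with a neutral form $q$, as in \cite{Bo1997,FuLaSt2024,FuLaSt2026}. Real geometric invariant theory \cite{BoLa2020} for $\mathrm O(q)$, applied to the nilpotent part, gives a positive-definite operator. Testing the soliton equations against this operator yields a vanishing sum of nonnegative terms. We show that this identity survives when there is isotropy, so that the doubled bracket need not satisfy the Jacobi identity, and when the derivation is not symmetric. A second test operator then removes the torsion components with one horizontal argument, for an arbitrary reductive part. The model for both steps is the torsion-free structure theory of \cite{La2011,LaLa2014}.

The torsion has now disappeared from the equations on $\uf/\kf$, which involve $\n$ only as a representation of $\uf$. We discard both $H$ and the bracket of $\n$, and add two dimensions. The result is a locally homogeneous Einstein space containing the same pair $(\uf,\kf)$. This step adapts the Einstein extensions of \cite{LaLa2014,HePeWy2015}. The theorem of B\"ohm and Lafuente, applied to this auxiliary space, determines $\kf$. Their theorem is thus an input, and we give no new proof of the case $H=0$.

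Section~\ref{sec:reductions} turns \eqref{eq:soliton} into algebraic equations. Section~\ref{sec:square} proves the square identity with isotropy, and Section~\ref{sec:vertical} separates the vertical and horizontal equations. Section~\ref{sec:einstein} constructs the Einstein space and proves Theorem~\ref{thm:structure}. Section~\ref{sec:global} contains the proof of Theorem~\ref{thm:main} and the applications.

\section{Homogeneous solitons and elementary reductions}\label{sec:reductions}
In this section, we set up the notation and rewrite the soliton equations in terms of one derivation of the symmetry algebra. Throughout, $\lambda=-c<0$.

On a Euclidean space, write $\Sym P=(P+P^*)/2$. All tensors carry the full contraction inner product, so that $\langle P,Q\rangle=\tr(PQ^*)$ for endomorphisms. An endomorphism $P$ acts on forms and on skew bilinear maps $\mu$ by
\[
\rho(P)\omega=-\sum_j\omega(\,\cdot\,,\ldots,P\,\cdot\,,\ldots,\,\cdot\,),\qquad
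\Theta(P)\mu=P\mu-\mu(P\,\cdot\,,\cdot)-\mu(\cdot,P\,\cdot\,).
\]
Both are Lie algebra representations which commute with taking adjoints. The moment operator of $\mu$ is the symmetric operator given by
\begin{equation}\label{eq:moment}
\langle\Mm_\mu Y,Y\rangle=-\tfrac12\sum_i|\mu(Y,e_i)|^2+\tfrac14\sum_{i,j}\langle\mu(e_i,e_j),Y\rangle^2.
\end{equation}
Let $d_\mu$ be the antiderivation with $d_\mu\xi=-\xi\circ\mu$ on one-forms, and let $d_\mu^\dagger$ be its adjoint for the usual exterior inner product. For a three-form $H$ and a two-form $b$, we have
\begin{equation}\label{eq:pairings}
\langle\Theta(P)\mu,\mu\rangle=4\tr(\Mm_\mu P),\quad
\langle\rho(P)H,H\rangle=-3\tr(H^2P),\quad
\langle d_\mu b,H\rangle=3\langle b,d_\mu^\dagger H\rangle.
\end{equation}
We define $K_b$ by $\langle K_bY,Z\rangle=b(Y,Z)$.

\begin{lemma}\label{lem:admissible}
If $Y$ is a Killing field preserving $H$, then so is $[Y,X]$.
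\end{lemma}

\begin{proof}
By \eqref{eq:soliton}, the tensors $\Lie_Xg$ and $\Lie_XH$ are natural expressions in $g$ and $H$. They are therefore annihilated by $\Lie_Y$. Now use $\Lie_{[Y,X]}=\Lie_Y\Lie_X-\Lie_X\Lie_Y$.
\end{proof}

Fix an admissible algebra $\g$, with the negative of the vector field bracket. The isotropy algebra $\kf$ embeds in $\so(T_oM)$. For $Y\in\kf$, the operator $\ad_Y$ is thus skew-adjoint on $\kf$ and on $\g/\kf$. Hence the Killing form $B$ of $\g$ is negative definite on $\kf$. Let $\m$ be the $B$-orthogonal complement of $\kf$, identified with $T_oM$. The nilradical $\n$ lies in the kernel of $B$, so $\n\subset\m$. We obtain $\kf$-invariant decompositions
\[
\g=\kf\oplus\m,\qquad \m=\af\oplus\n,
\]
where $\af$ is the orthogonal complement of $\n$ for the metric.

Let $\mu=\pr_\m[\cdot,\cdot]$ be the projected bracket on $\m$. We also write $B$ for the operator on $\m$ representing the Killing form. Define $U\in\m$ by $\langle U,Y\rangle=\tr\ad_Y$. Then $U\in\af$, $[\kf,U]=0$ and $U\perp\pr_\m[\g,\g]$. On invariant forms $d=d_\mu$, and
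\begin{equation}\label{eq:ricci}
\Ric=\Mm_\mu-\tfrac12B-\Sym(\ad_U),\qquad \delta=d_\mu^\dagger+\iota_U.
\end{equation}
The first formula is \cite[Corollary~7.38]{Be1987}, and it holds for any $\kf$-invariant complement. For the second, let $\Gamma_Y\in\so(\m)$ be the Nomizu operators of the Levi-Civita connection. Then $d_\mu=\sum_ie^i\wedge\rho(\Gamma_{e_i})$ and $\sum_i\Gamma_{e_i}e_i=U$. Taking adjoints gives $d_\mu^\dagger=-\sum_i\iota_{e_i}\rho(\Gamma_{e_i})-\iota_U=\delta-\iota_U$.

We regard $H$ as a closed element of $\Lambda^3\g^*$ with $\iota_\kf H=0$. Cartan's formula reads
\begin{equation}\label{eq:cartan}
\rho(\ad_Y)H=d\iota_YH\qquad(Y\in\g).
\end{equation}

Subtracting an element of $\g$ from $X$ does not affect \eqref{eq:soliton}, so we assume $X(o)=0$. Let $DY$ be the vector field bracket of $Y\in\g$ with $X$, in this order. Then $D$ is a derivation of $\g$ with $D\kf\subset\kf$. At $o$ we have $\Lie_X=-\rho(D)$ on invariant covariant tensors.

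\begin{lemma}\label{lem:equations}
Put $F=D+\ad_U$ and $\eta=d_\mu^\dagger H$. The derivation $F$ preserves $\kf$, $\m$ and $\n$. On $\m$ it satisfies $\Theta(F)\mu=0$ and
\begin{gather}
\Mm_\mu-\tfrac12B-\tfrac14H^2=-cI+\Sym F,\label{eq:metric}\\
\rho(F)H+2cH+d\eta=0.\label{eq:torsion}
\end{gather}
Moreover, $\tr_\m(BF)=0$, and the diagonal block $F_\af$ of $F$ on $\af$ has trace zero.
\end{lemma}

\begin{proof}
Both $D$ and $\ad_U$ preserve $\kf$. A derivation is skew for the Killing form. Hence $F$ preserves $\m$, and $\tr_\m(BF)=\sum_iB(Fe_i,e_i)=0$. The nilradical is preserved by every derivation. Projecting the derivation identity to $\m$ gives $\Theta(F)\mu=0$. Equations \eqref{eq:metric} and \eqref{eq:torsion} follow from \eqref{eq:soliton}, \eqref{eq:ricci} and \eqref{eq:cartan} with $Y=U$.

Every derivation maps the radical of $\g$ into $\n$, and is inner on the semisimple quotient. Thus $\g/\n$ is reductive and $F$ has trace zero on it; see \cite[Lemma~2.6]{LaLa2014} or \cite[Lemma~2.3]{ChChZh2026c}. The trace of $F$ on $\kf$ also vanishes, because $B$ is definite there. The difference of these two traces is $\tr F_\af$.
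\end{proof}

\section{The quadratic double and a square identity with isotropy}\label{sec:square}
In this section, we express the soliton equations on $\m\oplus\m^*$ and test them against the positive operator of \cite{ChChZh2026c}.

Give $\m\oplus\m^*$ the product metric and the neutral form $q(Y+\xi,Z+\zeta)=\xi(Z)+\zeta(Y)$. The algebra $\so(q)$ is closed under Euclidean adjoints. To a pair $(\mu,H)$ we attach the three-form $\tau$ with
\[
\tau(Y_1,Y_2,Y_3)=H(Y_1,Y_2,Y_3),\qquad \tau(Y_1,Y_2,\xi)=\xi(\mu(Y_1,Y_2)),
\]
which vanishes when two arguments lie in $\m^*$. Define the skew bilinear map $\nu=\nu_{\mu,H}$ by $q(\nu(\cdot,\cdot),\cdot)=\tau$. It depends linearly on $(\mu,H)$, and
\begin{equation}\label{eq:norm}
|\nu|^2=|\tau|^2=3|\mu|^2+|H|^2.
\end{equation}
If $A-tI\in\so(q)$, then
\begin{equation}\label{eq:conformal}
q\bigl((\Theta(A)\nu)(\cdot,\cdot),\cdot\bigr)=2t\tau+\rho(A)\tau.
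\end{equation}
This applies to the operators
\[
A(P,b,t)=\begin{pmatrix}P&0\\K_b&2tI-P^*\end{pmatrix}.
\]
Evaluating \eqref{eq:conformal} on $(Y_1,Y_2,\xi)$ and on $(Y_1,Y_2,Y_3)$ gives
\begin{equation}\label{eq:action}
\Theta(A(P,b,t))\,\nu_{\mu,H}=\nu_{\mu',H'},\qquad
\mu'=\Theta(P)\mu,\quad H'=\rho(P)H+2tH-d_\mu b.
\end{equation}
None of these formulas uses the Jacobi identity, and we shall also apply them with $\n$ in place of $\m$.

Put
\[
\Kcal=A(F,-\eta,c),\qquad \Fcal=\Sym\Kcal,\qquad \Phi(A)=\langle\Theta(A)\nu,\nu\rangle.
\]
By Lemma~\ref{lem:equations} and \eqref{eq:action}, $\Theta(\Kcal)\nu=0$. Since $\Phi(A)=\Phi(A^*)$, we get $\Phi(\Fcal)=0$.

\begin{lemma}\label{lem:test}
Let $Z\in\so(q)$ be symmetric, with upper-left block $Z_\m$. Then
\begin{equation}\label{eq:test}
6\langle\Fcal-cI,Z\rangle=\Phi(Z)-6\tr(BZ_\m).
\end{equation}
\end{lemma}

\begin{proof}
We have $Z=\Sym A(P,b,0)$ with $P=Z_\m$ and a suitable two-form $b$. By \eqref{eq:action}, the polarization of \eqref{eq:norm}, and \eqref{eq:pairings},
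\[
\Phi(Z)=12\tr\bigl((\Mm_\mu-\tfrac14H^2)P\bigr)-3\langle b,\eta\rangle.
\]
On the other hand, adding up the four blocks gives
\[
\langle\Fcal-cI,Z\rangle=2\tr\bigl((\Sym F-cI)P\bigr)-\tfrac12\langle b,\eta\rangle.
\]
Now substitute \eqref{eq:metric}.
\end{proof}

Decompose $\m\oplus\m^*=\af\oplus W\oplus\af^*$ orthogonally, where $W=\n\oplus\n^*$. Let $\mu_\n$, $H_\n$, $\eta_\n$ and $F_\n$ denote the restrictions to $\n$. The restriction of $\tau$ to $W$ corresponds to $\nu_0=\nu_{\mu_\n,H_\n}$. This is a Lie bracket, because $\mu_\n$ is a Lie bracket and $H_\n$ is closed. Its adjoint operators are block triangular with nilpotent diagonal blocks, so it is nilpotent by Engel's theorem.

The next statement is the invariant-theoretic input. It is proved in \cite{ChChZh2026c} using the stratification of \cite{BoLa2020}.

\begin{proposition}[{\cite[Proposition~3.5, Lemma~3.6, Proposition~3.7 and Corollary~3.8]{ChChZh2026c}}]\label{prop:git}
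Let $\nu_0$ be a nilpotent Lie bracket on $W$ for which $q$ is invariant, and let $c>0$. There is a symmetric positive-definite operator $C$ on $W$, with $C-cI\in\so(q)$, such that the following hold.
\begin{enumerate}
\item[(a)] $\langle\Theta(C)\nu_0,\nu_0\rangle\ge0$, with equality only if $C\in\Der(\nu_0)$.
\item[(b)] If $T\in\Der(\nu_0)\cap\so(q)$, then $\langle[C,T],T\rangle\ge0$, with equality only if $[C,T]=0$.
\item[(c)] If $L\in\Der(\nu_0)$ and $L-cI\in\so(q)$, then $\tr((C-cI)L)=\tr((C-cI)^2)$.
\end{enumerate}
\end{proposition}

If $\nu_0\ne0$, then $C=(c/s)(\beta+sI)$, where $\beta$ is the stratum label used there and $s=\tr\beta^2$. If $\nu_0=0$, one takes $C=cI$.

Choose an orthonormal basis $a_1,\ldots,a_r$ of $\af$. Write $\theta(Y)=\ad_Y|_\n$, $\theta_i=\theta(a_i)$ and $h_i=(\iota_{a_i}H)|_\n$. On $W$, consider
\[
T_i=A(\theta_i,h_i,0),\qquad L=A(F_\n,-\eta_\n,c),\qquad
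v_{ij}=\pr_\n[a_i,a_j]+H(a_i,a_j,\cdot)|_\n.
\]
Then $L$ is the diagonal block of $\Kcal$ on $W$. For $w,w'\in W$, we have
\[
\tau(a_i,w,w')=q(T_iw,w'),\qquad \tau(a_i,a_j,w)=q(v_{ij},w).
\]
Restrict \eqref{eq:cartan} and \eqref{eq:torsion} to the ideal $\n$. By \eqref{eq:action}, the resulting equations say that $T_i$ and $L$ are derivations of $\nu_0$.

\begin{lemma}\label{lem:components}
Let $Q$ be a symmetric operator on $W$ with $Q-tI\in\so(q)$. Let $\widetilde Q=\diag(0,Q,2tI)$ on $\af\oplus W\oplus\af^*$, and let $H_\af$ be the restriction of $H$ to $\af$. Then
\begin{equation}\label{eq:components}
\Phi(\widetilde Q)=\langle\Theta(Q)\nu_0,\nu_0\rangle+3\sum_i\langle[Q,T_i],T_i\rangle
+3\sum_{i,j}\langle Qv_{ij},v_{ij}\rangle+2t|H_\af|^2.
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite[Proposition~4.2]{ChChZh2026c}. Since $\mu(\m,\n)\subset\n$, a component of $\tau$ with an argument in $\af^*$ vanishes unless the other two arguments lie in $\af$. So only the types $W^3$, $\af W^2$, $\af^2W$, $\af^3$ and $\af^2\af^*$ occur. They are mutually orthogonal and are preserved by $\rho(\widetilde Q)$.

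By \eqref{eq:conformal}, $\Phi(\widetilde Q)=\langle\tau',\tau\rangle$ with $\tau'=2t\tau+\rho(\widetilde Q)\tau$. On $W^3$, this gives the first term of \eqref{eq:components}. The relation $q(w,(2tI-Q)w')=q(Qw,w')$ gives
\[
\tau'(a_i,w,w')=q([Q,T_i]w,w'),\qquad \tau'(a_i,a_j,w)=q(Qv_{ij},w).
\]
Each of these two types has three arrangements of its arguments, which gives the second and third terms. Finally, $\tau'=2t\tau$ on $\af^3$ and $\tau'=0$ on $\af^2\af^*$.
\end{proof}

\begin{proposition}\label{prop:square}
Put $\Ecal=\diag(0,C,2cI)$. Then $\Fcal=\Ecal$, $C\in\Der(\nu_0)$, $[C,T_i]=0$, $v_{ij}=0$ and $H_\af=0$.
\end{proposition}

\begin{proof}
The operator $Z=\Fcal-\Ecal$ is symmetric and lies in $\so(q)$. The diagonal blocks of $\Kcal$ are $F_\af$, $L$ and $2cI-F_\af^*$. Using $\tr F_\af=0$, Proposition~\ref{prop:git}(c) and $\tr(C-cI)=0$, we find
\[
\langle\Ecal-cI,\Fcal\rangle=\tr((C-cI)L)+2c^2r=\tr((C-cI)C)+2c^2r=\langle\Ecal-cI,\Ecal\rangle.
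\]
Thus $\langle\Ecal-cI,Z\rangle=0$, and the left side of \eqref{eq:test} equals $6|Z|^2$.

On the right side, $\tr(B\Fcal_\m)=\tr_\m(BF)=0$. Also $\tr(B\Ecal_\m)=0$, because $\Ecal_\m$ takes values in $\n\subset\ker B$. Since $\Phi(\Fcal)=0$, we obtain
\begin{equation}\label{eq:square}
6|\Fcal-\Ecal|^2+\Phi(\Ecal)=0.
\end{equation}
Expand $\Phi(\Ecal)$ by Lemma~\ref{lem:components}, with $Q=C$ and $t=c$. By Proposition~\ref{prop:git} every term is nonnegative, so every term vanishes. The equality cases and the positivity of $C$ give the assertions.
\end{proof}

\section{Vertical torsion and the horizontal equation}\label{sec:vertical}
In this section, we confine the torsion to the nilradical and derive the equations satisfied by the reductive part.

The vanishing of $v_{ij}$ and $H_\af$ means that $\pr_\n[\af,\af]=0$ and $H(\af,\af,\m)=0$. Hence $\uf=\kf\oplus\af$ is a subalgebra and $\g=\uf\ltimes\n$. It is isomorphic to $\g/\n$, so it is reductive. Write $\uf=\z\oplus\lf$, with center $\z$ and semisimple part $\lf$.

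We shall use the following observation twice. For $A=A(P,b,t)$, the upper-left block of $[A,A^*]$ is
\begin{equation}\label{eq:block}
[P,P^*]-K_b^*K_b,\qquad\text{whose trace is }-|b|^2.
\end{equation}

\begin{proposition}\label{prop:vertical}
The following hold.
\begin{enumerate}
\item $\iota_YH=0$ for all $Y\in\uf$. Moreover, $\eta=0$ and $\delta H=0$.
\item $\sum_i[\theta_i,\theta_i^*]=0$. For $Y\in\uf$, both $\theta(Y)$ and $\theta(Y)^*$ are derivations of $\n$ that annihilate $H_\n$.
\item $\Sym F=0|_\af\oplus E$, where $E$ is a positive-definite derivation of $\n$ which commutes with $\theta(\uf)$ and satisfies $\rho(E)H_\n=-2cH_\n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Psi=\sum_i[T_i,T_i^*]$, a symmetric element of $\so(q)$ on $W$. For any $Q$, cyclicity of the trace gives $\sum_i\langle[Q,T_i],T_i\rangle=\langle Q,\Psi\rangle$.

Apply \eqref{eq:test} to $Z=\diag(0,\Psi,0)$. The Killing term vanishes, since $Z_\m$ takes values in $\n$. The left side is $6\langle C,\Psi\rangle$, which is zero because $[C,T_i]=0$. As $\Theta(T_i)\nu_0=0$, we have $\langle\Theta([T_i,T_i^*])\nu_0,\nu_0\rangle=|\Theta(T_i^*)\nu_0|^2$. Lemma~\ref{lem:components} with $t=0$ now yields
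\[
0=\sum_i|\Theta(T_i^*)\nu_0|^2+3|\Psi|^2.
\]
So $\Psi=0$ and each $T_i^*$ is a derivation. By \eqref{eq:block}, all $h_i$ vanish and $\sum_i[\theta_i,\theta_i^*]=0$. Together with $H(\af,\af,\m)=0$, this gives $\iota_\uf H=0$. Now $T_i=A(\theta_i,0,0)$ and $T_i^*=A(\theta_i^*,0,0)$, so \eqref{eq:action} proves (2) for $Y\in\af$. For $Y\in\kf$, the operator $\theta(Y)$ is skew-adjoint and annihilates $H_\n$. This proves (2).

For $Y\in\af$, the equality $\Fcal=\Ecal$ gives $0=\Fcal Y=(\Sym F)Y-\frac12K_\eta Y$. The two terms lie in $\m$ and $\m^*$, so $\Sym F$ vanishes on $\af$ and $\iota_\af\eta=0$. On $W$ the same equality gives $\Sym L=C$. Thus $T=L-C$ is a skew-adjoint element of $\Der(\nu_0)\cap\so(q)$. It satisfies $\langle[C,T],T\rangle=\langle C,[T,T^*]\rangle=0$, so $[C,T]=0$ by Proposition~\ref{prop:git}(b). Therefore $L$ is normal, and \eqref{eq:block} gives $\eta_\n=0$. Hence $\eta=0$ and $\delta H=\eta+\iota_UH=0$. This proves (1).

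It follows that $C=A(E,0,c)$ with $E=\Sym F_\n$. So $E$ is positive definite and commutes with $\theta(\af)$. It commutes with $\theta(\kf)$ because the left side of \eqref{eq:metric} is $\kf$-invariant. The remaining assertions in (3) follow from $\Theta(C)\nu_0=0$ and \eqref{eq:action}.
\end{proof}

For $Y\in\uf$, let $\ad^\af_Y$ be the diagonal block of $\ad_Y$ on $\af$. Let $B_\uf$ be the Killing form of $\uf$, and define a symmetric form on $\af$ by
\begin{equation}\label{eq:ric-u}
\Ric_\uf(Y,Y)=-\tfrac12|\ad^\af_Y|^2+\tfrac14\sum_{i,j}\langle\mu(a_i,a_j),Y\rangle^2-\tfrac12B_\uf(Y,Y).
\end{equation}
On $\uf$ we have $B(Y,Y)=B_\uf(Y,Y)+\tr\theta(Y)^2$. By \eqref{eq:moment}, the diagonal blocks of $\Mm_\mu-\frac12B$ are therefore
\begin{equation}\label{eq:blocks}
Y\mapsto\Ric_\uf(Y,Y)-|\Sym\theta(Y)|^2\ \text{ on }\af,\qquad
\Mm_{\mu_\n}+\tfrac12\sum_i[\theta_i,\theta_i^*]\ \text{ on }\n.
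\end{equation}
This computation is valid for any orthogonal semidirect product with a nilpotent ideal. By Proposition~\ref{prop:vertical}, equation \eqref{eq:metric} splits into
\begin{align}
\Ric_\uf(Y,Y)&=-c|Y|^2+|\Sym\theta(Y)|^2\qquad(Y\in\af),\label{eq:horizontal}\\
\Mm_{\mu_\n}-\tfrac14H_\n^2&=-cI+E.\label{eq:nilsoliton}
\end{align}
The torsion does not occur in \eqref{eq:horizontal}. For $H=0$, the next lemma belongs to the results of \cite{LaLa2014,Ja2014}.

\begin{lemma}\label{lem:horizontal}
Put $S_U=\Sym\theta(U)$.
\begin{enumerate}
\item If $Y\in\z$, then $\theta(Y)^*$ commutes with $\theta(\uf)$. If in addition $\Sym\theta(Y)=0$, then $Y\in\kf$.
\item The operator $\ad^\af_U$ is skew-adjoint, $S_U$ commutes with $\theta(\uf)$, and $\tr(S_U\theta(Y))=c\tr\theta(Y)$ for every $Y\in\uf$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any endomorphism $P$ of $\n$, the identity $\sum_i[\theta_i,\theta_i^*]=0$ implies
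\[
\sum_i|[\theta_i,P]|^2=\sum_i|[\theta_i^*,P]|^2.
\]
Take $P=\theta(Y)$ with $Y\in\z$. Then $P^*$ commutes with every $\theta_i$. It also commutes with $\theta(\kf)$, which consists of skew-adjoint operators.

Write $Y=Y_\kf+Y_\af$. On $\uf$ we have $\ad_{Y_\af}=-\ad_{Y_\kf}$. This operator vanishes on $\kf$, since it maps $\kf$ into $\af\cap\kf$, and it is skew-adjoint on $\af$. So the first and last terms of \eqref{eq:ric-u} cancel, and $\Ric_\uf(Y_\af,Y_\af)\ge0$. Then \eqref{eq:horizontal} gives $c|Y_\af|^2\le|\Sym\theta(Y)|^2$. This proves (1).

The operator $\ad_U$ vanishes on $\kf$ and preserves $\af$, and $U$ is orthogonal to all brackets. Polarizing \eqref{eq:ric-u} therefore gives $\Ric_\uf(Y,U)=-\langle\Sym\ad^\af_Y,\Sym\ad^\af_U\rangle$ for $Y\in\af$. Since $\uf$ is unimodular, $\langle Y,U\rangle=\tr\theta(Y)$. Hence \eqref{eq:horizontal} yields
\begin{equation}\label{eq:mean}
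c\tr\theta(Y)=\langle\Sym\ad^\af_Y,\Sym\ad^\af_U\rangle+\tr(S_U\theta(Y)).
\end{equation}
Both sides vanish on $\kf$, so this holds for all $Y\in\uf$.

Write $U=U_\z+U_\lf$ and $S=\Sym\theta(U_\z)$. By (1), $S$ commutes with $\theta(\uf)$. Since $\lf=[\lf,\lf]$, both $\tr\theta(Y)$ and $\tr(S\theta(Y))$ vanish for $Y\in\lf$. Taking $Y=U_\z$ and then $Y=U$ in \eqref{eq:mean}, we get
\[
c\tr\theta(U)=|S|^2,\qquad
c\tr\theta(U)=|\Sym\ad^\af_U|^2+|S|^2+|\Sym\theta(U_\lf)|^2.
\]
Thus $\Sym\ad^\af_U=0$ and $S_U=S$. Now \eqref{eq:mean} gives the trace identity in (2).
\end{proof}

\section{An Einstein space with the same reductive part}\label{sec:einstein}
In this section, we pass to a torsion-free Einstein space, use it to determine the isotropy algebra, and prove Theorem~\ref{thm:structure}.

Let $V=\n\oplus\R$ be the orthogonal sum, regarded as an \emph{abelian} Lie algebra. Extend $\theta$ and $S_U$ by zero on $\R$, and put $Q=cI-S_U$. By Lemma~\ref{lem:horizontal}(2), the operator $Q$ commutes with $\theta(\uf)$, and
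\begin{equation}\label{eq:Q}
\tr(Q\theta(Y))=0\quad(Y\in\uf),\qquad \tr Q^2=c\tr Q>0.
\end{equation}
The second identity follows from the first with $Y=U$. The inequality holds because $Q=c$ on the summand $\R$. Define
\[
\hat\g=(\uf\oplus\R e_0)\ltimes V,\qquad \hat\m=\af\oplus\R e_0\oplus V,
\]
where $e_0$ commutes with $\uf$, the algebra $\uf$ acts on $V$ by $\theta$, and $e_0$ acts by $Q$. Make the three summands of $\hat\m$ orthogonal, keep the metrics on $\af$ and $V$, and set $|e_0|^2=\tr Q$. The algebra $\kf$ acts faithfully on $\hat\m$ by skew-adjoint operators. So these data define a locally homogeneous Riemannian space with transitive algebra $\hat\g$ and isotropy algebra $\kf$.

\begin{proposition}\label{prop:einstein}
This space is Einstein, with $\Ric=-cI$.
\end{proposition}

\begin{proof}
Use \eqref{eq:ricci} for $\hat\g$, and denote its three terms with hats. The map equal to $-I$ on $V$ and to $I$ on $\uf\oplus\R e_0$ is an orthogonal automorphism. So the Ricci operator preserves $V$ and its complement.

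We compute $\hat\Mm-\frac12\hat B$ by \eqref{eq:blocks}. On $\af$ it equals $-cI$ by \eqref{eq:horizontal}. By \eqref{eq:Q}, its mixed entries between $e_0$ and $Y\in\af$ are $-\tr(Q\theta(Y))=0$, and its value on $(e_0,e_0)$ is $-\tr Q^2=-c|e_0|^2$. On $V$ it vanishes, since $V$ is abelian, $Q$ is symmetric and $\sum_i[\theta_i,\theta_i^*]=0$.

The mean-curvature vector is $\hat U=U+e_0$. By Lemma~\ref{lem:horizontal}(2), $\Sym\ad_{\hat U}$ vanishes on $\af\oplus\R e_0$. On $V$ it equals $S_U+Q=cI$. Subtracting this term proves the claim.
\end{proof}

We combine several known results in the following statement.

\begin{theorem}\label{thm:BL}
A locally homogeneous Einstein manifold of negative scalar curvature is locally isometric to a left-invariant metric on a simply connected completely solvable Lie group.
\end{theorem}

Indeed, Spiro \cite{Sp1993} proved that a locally homogeneous space of nonpositive Ricci curvature is locally isometric to a homogeneous one. In the negative Einstein case, the latter is diffeomorphic to Euclidean space by \cite[Theorem~A]{BoLa2023}, and is then a solvmanifold by \cite{BoLa2022}. The group can be taken completely solvable by \cite{He1998,La2010}; see also \cite[Corollary~4.10]{La2011}.

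\begin{proposition}\label{prop:isotropy}
There is a Cartan decomposition $\lf=\kf_\lf\oplus\mathfrak p_\lf$ such that $\kf=\kf_\lf\oplus(\kf\cap\z)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:BL} to the space in Proposition~\ref{prop:einstein}. Let $\hat S$ be the resulting group, and let $\mathsf I$ be the identity component of its isometry group. The manifold $\hat S$ is analytic, complete and simply connected, so germs of Killing fields extend to complete Killing fields \cite{No1960}. Thus $\hat\g$ is the Lie algebra of a connected subgroup $\hat G\subset\mathsf I$. This subgroup has an open orbit and acts by isometries, so it is transitive. Its isotropy algebra at the base point is $\kf$.

We claim that $\mathsf I$ has trivial center. A central element commutes with all left translations, so it is the right translation by some $x=\exp Y\in\hat S$. As it is an isometry, $\Ad(x)$ is orthogonal. Complete solvability makes the spectrum of $\ad_Y$ real, and it follows that $\ad_Y=0$. For a central vector, \eqref{eq:ricci} gives $\Ric(Y,Y)\ge0$. Hence $Y=0$, as claimed.

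The adjoint representation of $\mathsf I$ is therefore faithful, and every connected semisimple subgroup of $\mathsf I$ has finite center. Choose any Cartan decomposition $\lf=\kf_\lf\oplus\mathfrak p_\lf$. Then $\kf_\lf$ generates a compact subgroup of $\mathsf I$. Since $\hat S$ is contractible, the isotropy groups of $\mathsf I$ are maximal compact. By the conjugacy theorem for maximal compact subgroups, $\kf_\lf$ has a common zero on $\hat S$. So $\kf_\lf\subset\Ad(y)\kf$ for some $y\in\hat G$. On $\hat\g/V=\uf\oplus\R e_0$, the map $\Ad(y)$ induces an inner automorphism. After conjugating the Cartan decomposition, we may thus assume $\kf_\lf\subset\kf$.

The projection of $\kf$ to $\lf$ contains $\kf_\lf$. Its elements have imaginary adjoint spectrum, so it meets $\mathfrak p_\lf$ trivially. Hence it equals $\kf_\lf$, and the assertion follows.
\end{proof}

Choose an Iwasawa decomposition $\lf=\kf_\lf\oplus\mathfrak b\oplus\n_\lf$ and a complement $\z'$ of $\kf\cap\z$ in $\z$. Then
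\begin{equation}\label{eq:s}
\s=(\z'\oplus\mathfrak b)\ltimes(\n_\lf\oplus\n)
\end{equation}
is a solvable subalgebra, and $\g=\kf\oplus\s$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The splitting $\g=\uf\ltimes\n$ and the first sentence of (1) were proved in Section~\ref{sec:vertical}. Let $b$ be a two-form on $\n$, extended by zero to $\m$. Since $\iota_\af H=0$, we have $\langle d_{\mu_\n}b,H_\n\rangle=\langle d_\mu b,H\rangle=3\langle b,\eta\rangle=0$. So $H_\n$ is harmonic on $\n$. By \eqref{eq:nilsoliton} and Proposition~\ref{prop:vertical}(3), the data on $\n$ satisfy \eqref{eq:algebraic} with derivation $E$. This proves (1). Assertion (2) is Proposition~\ref{prop:isotropy}.

For (3), take $\s$ as in \eqref{eq:s}. Let $D'$ be zero on $\uf$ and equal to $E-S_U$ on $\n$. By Proposition~\ref{prop:vertical} and Lemma~\ref{lem:horizontal}, the operator $E-S_U$ is a derivation of $\n$ commuting with $\theta(\uf)$. So $D'$ is a derivation of $\g$. It preserves $\s$ and is symmetric on $\s\cong\g/\kf$. Equations \eqref{eq:ricci} and \eqref{eq:metric} give
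\[
\Ric-\tfrac14H^2=-cI+\Sym F-\Sym\ad_U=\lambda I+D'.
\]
Finally, $\rho(S_U)H_\n=0$ and $\rho(E)H_\n=2\lambda H_\n$. Hence $2\lambda H-\rho(D')H=0=d\delta H$.
\end{proof}

\section{Global structure and applications}\label{sec:global}
In this section, we exclude nontrivial homogeneous quotients, prove Theorem~\ref{thm:main}, and apply it to Lie groups and to pluriclosed metrics. For $H=0$, the passage to quotients is treated in \cite{Ja2015b}. Here it rests on the positivity of $E$.

\begin{proposition}\label{prop:global}
Let $(M,g,H)$ be a connected expanding soliton. Let $G$ be a connected Lie group acting effectively and transitively by isometries that preserve $H$, and suppose that $[X,\g]\subset\g$. Then the simply connected group $S$ with Lie algebra \eqref{eq:s} acts simply transitively on $M$.
\end{proposition}

\begin{proof}
The group $S$ acts by isometries and has an open orbit, so it is transitive. Let $\gamma\in S$ fix $o$. Its differential at $o$ is $\Ad(\gamma)$ on $\s\cong T_oM$, which is therefore orthogonal. By \eqref{eq:s}, we can write
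\[
\gamma=\exp(Z)\exp(Y_0+Y_1),\qquad Z\in\n_\lf\oplus\n,\quad Y_0\in\z',\quad Y_1\in\mathfrak b.
\]
The operator $\ad_Z$ is nilpotent on $\g$. By Lie's theorem, $\Ad(\gamma)$ has the same eigenvalues on $\s$ as $\exp\ad_{Y_0+Y_1}$, and these all have modulus one. They include $e^{\alpha(Y_1)}$ for each positive restricted root $\alpha$, so $Y_1=0$. Then $\theta(Y_0)$ has imaginary spectrum. It is normal by Lemma~\ref{lem:horizontal}(1), hence skew-adjoint. The same lemma gives $Y_0\in\kf\cap\z'=0$.

Now $\Ad(\gamma)$ is orthogonal and unipotent on $\s$, so it is the identity. Thus $\gamma=\exp Z$ acts trivially on $M$. In particular $\exp\ad_Z=I$ on $\g$. Hence $Z$ is central in $\g$, and so $Z\in\n$.

Let $\varphi_t$ be the flow of $Z$. It fixes every element of $\g$, and in particular the vector field bracket $DZ$ of $Z$ with $X$. Therefore $(\varphi_t)_*X=X-t\,DZ$. Since $\varphi_1$ is the identity, $DZ=0$. Then $FZ=DZ+[U,Z]=0$ and $\langle EZ,Z\rangle=0$. As $E$ is positive definite, $Z=0$ and $\gamma$ is the identity.
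\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the homogeneous case, let $G$ be the identity component of the group of isometries preserving $H$. The metric is complete, so $\g$ consists of all Killing fields preserving $H$. It is admissible by Lemma~\ref{lem:admissible}. Proposition~\ref{prop:global} identifies $M$ with a simply connected solvable group, which is diffeomorphic to $\R^n$. By Theorem~\ref{thm:structure}(3), the pair $(g,H)$ becomes an algebraic soliton.

In the locally homogeneous case, let $\g$ be the algebra of all germs at $o$ of Killing fields preserving $H$. It is again admissible. The subalgebra $\s$ acts locally simply transitively near $o$. This identifies a neighbourhood of $o$ with an open subset of $S$ on which $g$ and $H$ are left-invariant, and Theorem~\ref{thm:structure}(3) applies as before.
\end{proof}

\begin{corollary}\label{cor:groups}
A connected Lie group that carries a left-invariant expanding generalized Ricci soliton is solvable and simply connected.
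\end{corollary}

\begin{proof}
Simple connectivity follows from Theorem~\ref{thm:main}. Take $G$ as in its proof. The right-invariant vector fields form a subalgebra of $\g$, and its nonzero elements have no zeros. Suppose that it contains a semisimple subalgebra $\lf'\ne0$. Since $\lf$ is a Levi subalgebra of $\g$, Malcev's theorem conjugates $\lf'$ into $\lf$ by an element of $G$. A Cartan involution of $\lf'$ then extends to $\lf$ \cite{Mo1955}, and Cartan involutions of $\lf$ are conjugate. So a nonzero element of $\lf'$ is conjugate into $\kf_\lf\subset\kf$. This vector field has a zero, which is a contradiction.
\end{proof}

Let $(M,J,\omega)$ be a pluriclosed Hermitian manifold, with Bismut torsion $H$ and Bismut--Ricci form $\rho^B$. It is a \emph{pluriclosed soliton} if
\begin{equation}\label{eq:pluriclosed}
(\rho^B)^{1,1}=\lambda\omega+\tfrac12\Lie_Y\omega
\end{equation}
for a real holomorphic vector field $Y$, and it is \emph{static} if $Y=0$. Non-K\"ahler homogeneous solitons are constructed in \cite{ArLa2019}.

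\begin{corollary}\label{cor:pluriclosed}
A connected pluriclosed soliton with $\lambda<0$ on which the holomorphic isometries act transitively is a left-invariant Hermitian structure on a simply connected solvable Lie group. If it is static, then it is K\"ahler--Einstein.
\end{corollary}

\begin{proof}
By \cite{StTi2013}, the variation $\dot\omega=-(\rho^B)^{1,1}$ induces
\[
\dot g=-\Ric+\tfrac14H^2-\tfrac12\Lie_\vartheta g,\qquad
\dot H=-\tfrac12d\delta H-\tfrac12\Lie_\vartheta H,
\]
where $\vartheta$ is the Lee vector field. Thus \eqref{eq:pluriclosed} implies \eqref{eq:soliton} with $X=Y-\vartheta$. Let $G$ be the identity component of the group of holomorphic isometries. For $Z\in\g$, the field $[Z,X]=[Z,Y]$ is holomorphic, and it is Killing by Lemma~\ref{lem:admissible}. So Proposition~\ref{prop:global} applies to $G$ and gives the first assertion.

In the static case $X=-\vartheta$ is $G$-invariant. Then $2\lambda H=d(\delta H-\iota_XH)$ is the differential of an invariant form, so $H_\n$ is exact in $\Lambda\n^*$. It is also harmonic by Theorem~\ref{thm:structure}(1), hence zero. Since $\iota_\uf H=0$, we get $H=0$. Thus $\omega$ is K\"ahler, and \eqref{eq:pluriclosed} is the Einstein equation.
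\end{proof}

The last example shows that nonzero torsion can coexist with a noncompact semisimple part in Theorem~\ref{thm:structure}.

\begin{example}\label{ex:sl3}
Let $M=(\mathrm{SL}(3,\R)\ltimes\R^3)/\mathrm{SO}(3)$. Take $\n=\R^3$ with its standard metric, and let $\af$ be the space of traceless symmetric matrices, orthogonal to $\n$. For $h>0$, set
\[
H=h\,e^1\wedge e^2\wedge e^3,\qquad c=\tfrac32h^2,\qquad |Y|^2=\frac4c\tr Y^2\quad(Y\in\af).
\]
The form $H$ is closed because $\mathfrak{sl}(3,\R)$ preserves volume. It is coclosed because $\n$ is abelian and $U=0$. Since $[\af,\af]\subset\kf$, we have $\Ric_\uf(Y,Y)=-3\tr Y^2$. By \eqref{eq:blocks}, $\Ric=-cI$ on $\af$ and $\Ric=0$ on $\n$, and the automorphism $-I$ of $\n$ shows that there are no mixed terms. Also $H^2=2h^2I$ on $\n$. Hence $\Ric-\frac14H^2=-cI+D$, where $D$ is the derivation equal to $h^2I$ on $\n$ and to zero on $\mathfrak{sl}(3,\R)$. Finally, $\rho(D)H=-3h^2H=-2cH$, so $(g,H)$ is an expanding soliton on $\R^8$. The group $S$ consists of the affine maps of $\R^3$ whose linear part is upper triangular with positive diagonal and determinant one.
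\end{example}

\end{document}
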